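\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\Sl}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ad}{\operatorname{ad}}

\title{Space-time geometry in terms of\\ closed light-like polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A space-time is known to be determined by the flat models of all its
closed curves together with their compensating Lorentz transformations.
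It is shown that polygons with light-like sides are enough and that the
rotational part of the transformations is never needed. No completeness
or causality condition is assumed, and the geometry is recovered up to a
covering which is described exactly. In four dimensions the
transformations may be dropped altogether within the class of vacuum
solutions, and also whenever the Weyl tensor does not vanish at the base
point. All closed subgroups of the Lorentz group modulo which it suffices
to know the transformations of closed polygons are found. Finally, two
complete, simply connected, non-isometric space-times are constructed
whose closed curves have the same flat models.
\end{abstract}

\section{Introduction}

An observer who has no model of the surrounding geometry can still keep
track of lengths and turns along a curve. Drawing them in Minkowski
space, he obtains the \emph{flat model} of the curve, also known as its
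Cartan development. A closed curve provides one more datum, the
\emph{compensating Lorentz transformation}, which restores the local
frame after it has been carried around the curve. According to Mensky
\cite{Mensky}, these two data, given for all closed curves through one
event, determine the space-time. A related construction is due to Barrett
\cite{Barrett}, and both are close to the Cartan--Ambrose--Hicks theorem
\cite{Ambrose,Hicks}.

This is more than observations usually supply. The curves that occur in
astronomy consist largely of light rays, and the compensating
transformation is hard to measure. In the lensing example of
\cite{Mensky} its value has to be assumed. We shall determine how much of
this information is really needed.

Earlier reductions of the data concern complete Riemannian manifolds.
Chitour and Kokkonen \cite[Theorem~5.28]{CK} proved that two such
manifolds have a common Riemannian covering if every loop at a base point
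of the first rolls onto a loop of the second. Kokkonen \cite{Kokkonen}
showed that loops made of two geodesic triangles suffice. Lytchak and
Petrunin \cite{LP} recently solved Ambrose's problem, in which only
radial data from one point are given. All three results assume that the
metric is positive definite and complete. A realistic space-time has
neither property, and we know of no earlier theorem on loops that does
without them and without the compensating transformations.

We shall remove both assumptions and use light-like polygons only. The
Lorentzian answer differs from the Riemannian one: the theorem of Chitour
and Kokkonen is false for complete space-times. The failure is caused by
two particular subgroups of the Lorentz group, and in four dimensions
there is no other obstruction.

The results are explained and stated in Sect.~\ref{SectIdea} and proved
in Sect.~\ref{SectMath}. The exceptional space-times are constructed in
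Sect.~\ref{SectEx}. The proofs borrow the notion of indistinguishable
states from control theory \cite{Suss77}, the notion of a slice from the
theory of group actions \cite{Palais}, and Cartan's comparison of
geometries along geodesics. Warped products, used in our examples, are
familiar as obstructions in the rolling problem \cite{CGK}.

\section{Flat models without compensating transformations}
\label{SectIdea}

Manifolds are smooth, connected and Hausdorff, of dimension $d\ge2$, and
carry the Levi-Civita connection. Let $V=\R^d$ have a scalar product
$\eta$ of the signature under consideration, and let $\Lambda=O(\eta)$.
An orthonormal frame $n$ of $\X$ is regarded as an isometry of $V$ onto a
tangent space. These frames form the bundle $\N$. We fix a frame $n_0$ at
a base point $x_0$.

\subsection{The record of closed polygons}

For $a\in V$, let $n[a]$ be the result of transporting $n$ for unit
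affine time along the geodesic with initial velocity $na$, if the
geodesic exists that long. A \emph{polygon} $p=[a_1]\cdots[a_r]$ acts on
frames side by side. It is the flat model of a broken geodesic. We form
\emph{words} $q=p\lambda$ with $\lambda\in\Lambda$ and multiply them by
the rule $\lambda[a]=[\lambda a]\lambda$, without cancelling sides. Words
act on $\N$ from the right, wherever the geodesics exist.

If $\eta$ is indefinite, a vector is called \emph{admissible} when it is
light-like, with either time orientation. If $\eta$ is definite, all
vectors are admissible. A word is admissible if all its sides are.

The Holonomy Subgroup of \cite{Mensky} is defined by the condition
$n_0p\lambda=n_0$, with $p$ an arbitrary curve. Suppose instead that
$\lambda$ is known only modulo a closed subgroup $G\subset\Lambda$. The
observer then has the \emph{record}
\[
C=\{\,q\ \text{admissible}:\ n_0q\ \text{exists and lies in}\ n_0G\,\}.
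\]
For $G=O(d-1)$ he knows the boost but not the rotation. For $G=\Lambda$
he knows only which polygons lead back to $x_0$.

Even the last record says something about $\lambda$. If
$n_0p\lambda=n_0$, then $pp'$ leads back to $x_0$ exactly when the
rotated polygon $\lambda^{-1}p'$ does. In this way $\lambda$ is
determined up to the \emph{symmetry group of the record},
\[
K=\{k\in\Lambda:\ kC=C\}\subset G .
\]
If $K$ is trivial, this observation reduces the problem to that of
\cite{Mensky}. The difficulty is that $K$ may be continuous, and that a
symmetry of the record need not come from an isometry. Curvature might
then be hidden from the observer.

Some topological information can certainly be lost. Take the quotients of
Minkowski space by the cubic lattice of spatial translations, and by the
group generated by unit translations in $x,y$ and the screw motion
$(x,y,z)\mapsto(-x,-y,z+1)$. The origin has the same orbit under both
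groups, so the records modulo $O(3)$ coincide. The two space-times are
not isometric, but they have a common covering.

\subsection{What the record determines}

Call $(\X,n_0)$ and $(\X',n_0')$ \emph{equivalent} if there are isometric
coverings $\pi:\hat\X\to\X$ and $\pi':\hat\X\to\X'$, taking some frame to
$n_0$ and $n_0'$ respectively, such that on frames
\[
\pi^{-1}(n_0G)=\pi'^{-1}(n_0'G).
\]
Equivalent manifolds have isometric universal coverings. They also have
the same record, because curves lift to coverings. Equivalence is
therefore the strongest conclusion that a record can give.

\begin{theorem}\label{ThMain}
Let $(\X,n_0)$ and $(\X',n_0')$ have the same record, with symmetry group
$K$. They are equivalent in each of the following cases:
\begin{itemize}
\item[(a)] $K$ is compact, the dimension and signature being arbitrary;
\item[(b)] the signature is $(1,3)$, and $K$ contains the connected
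stabilizer of no non-zero light-like or space-like vector;
\item[(c)] the signature is $(1,3)$, and both metrics satisfy the vacuum
Einstein equations, a cosmological constant being allowed.
\end{itemize}
If $K$ is trivial, or both manifolds are simply connected, they are in
fact isometric.
\end{theorem}

The stabilizers in (b) are the groups $E(2)$ and $SO_0(1,2)$. In the next
statement nothing is assumed about the competing manifold $\X'$.

\begin{corollary}\label{CorOne}
The record determines $\X$ up to equivalence if
\begin{itemize}
\item[(i)] $\X$ is any Lorentzian manifold and $G=O(d-1)$;
\item[(ii)] $\X$ is any Riemannian manifold and $G=\Lambda$;
\item[(iii)] $\X$ is a four-dimensional space-time, $G=\Lambda$, and at
$x_0$ either the Weyl tensor is non-zero or the Einstein tensor is that
of a perfect fluid whose density and pressure have non-zero sum.
\end{itemize}
\end{corollary}

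For complete manifolds the hypothesis may be made one-sided, as it is in
\cite{CK}.

\begin{corollary}\label{CorTwo}
Let $\X$ and $\X'$ be geodesically complete, and let every admissible
polygon that leads back to $x_0$ in $\X$ lead back to $x_0'$ in $\X'$. If
(ii), (iii) or (c) holds, the universal coverings are isometric.
\end{corollary}

The restrictions in Theorem~\ref{ThMain} cannot simply be omitted.

\begin{theorem}\label{ThClass}
For a closed subgroup $G\subset O(1,3)$, the record modulo $G$ determines
every space-time up to equivalence if and only if $G$ contains no
conjugate of $E(2)$ or $SO_0(1,2)$. The same holds if polygons with
arbitrary sides are included in the record.
\end{theorem}

\begin{theorem}\label{ThEx}
There are two geodesically complete, simply connected, non-isometric
four-dimensional space-times in which the closed piecewise $C^1$ curves
at the base point have the same flat models, with the same compensating
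transformations modulo $E(2)$.
\end{theorem}

\section{Mathematical formalism}\label{SectMath}

Throughout this section $(\X,n_0)$ and $(\X',n_0')$ have the same record.
We write $\F=\N\sqcup\N'$ for the disjoint union of their frame bundles.

\subsection{Action of paths on frames}

The canonical form and the connection form identify each tangent space of
$\F$ with $\pp=V\oplus\so(\eta)$. Let $\hat\alpha$ be the vector field
with components $\alpha\in\pp$. The field $B_a$ with components $(a,0)$
has time-one flow $n\mapsto n[a]$. Let $R_n$ denote the components of the
curvature in the frame $n$, and put
\begin{equation}\label{bracket}
[(Y,W),(Y',W')]_n=\bigl(WY'-W'Y,\ [W,W']-R_n(Y,Y')\bigr).
\end{equation}
We use the structure equations \cite[Ch.~III]{KN} in the following form.
Let $\Psi$ be a smooth map into $\F$, and let $\xi,\xi'$ be vector fields
on its domain whose images have components $\alpha,\alpha'$. Then the
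image of $[\xi,\xi']$ has components
\begin{equation}\label{structure}
\xi\alpha'-\xi'\alpha+[\alpha,\alpha']_\Psi .
\end{equation}
In particular, (\ref{bracket}) is the bracket of fields with constant
components. Also, the variation $(Y(t),W(t))$ of $n[ta]$ caused by
varying $n$, and varying $a$ by $\delta a$, satisfies
\begin{equation}\label{transport}
\dot Y=\delta a+Wa,\qquad \dot W=R_{n[ta]}(a,Y).
\end{equation}

Choose a basis $a_1,\dots,a_d$ of admissible vectors. Near $t=0$,
$\lambda=1$ the map
\begin{equation}\label{chart}
(t,\lambda)\mapsto n[t_1a_1]\cdots[t_da_d]\lambda
\end{equation}
is a diffeomorphism onto a neighbourhood $U$ of $n$. Thus each $m\in U$
is $n\,q(m)$, where the admissible word $q(m)$ depends smoothly on $m$.
By connectedness, every frame of $\N$ is $n_0q$, and every frame of $\N'$
is $n_0'q$, for some admissible $q$.

\subsection{Indistinguishable frames}

For $n\in\F$ let $C_n$ be the set of admissible words $q$ with
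$nq\in n_0G\cup n_0'G$. It is never empty. Write $n\sim n'$ if
$C_n=C_{n'}$. Let $\langle n\rangle$ be the class of $n$, and let
$\Z\subset\F\times\F$ be the set of all pairs $n\sim n'$. By hypothesis
$n_0\sim n_0'$.

\begin{lemma}\label{LemZ}
(i) If $n\sim n'$ and $q$ is admissible, then $nq$ exists exactly when
$n'q$ does, and then $nq\sim n'q$.

(ii) The group $K$ is closed. Each class is a submanifold made of two
copies of $K$, one in $\N$ and one in $\N'$.

(iii) $\Z$ is a submanifold and a fibre bundle over $\F$. The tangent
space $\K_n\subset\pp$ to $\langle n\rangle$ at $n$ is the same for all
frames of the class, and
\begin{equation}\label{TZ}
T_{(n,n')}\Z=\{(\alpha,\alpha'):\ \alpha'-\alpha\in\K_n\}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Take $r\in C_n$, and let $\bar q$ be the word that retraces $q$. Then
$nq$ exists if and only if $q\bar qr\in C_n$. In that case
$C_{nq}=\{r':qr'\in C_n\}$.

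(ii) A frame in $\langle n_0\rangle$ lies in $n_0G\cup n_0'G$, because
the empty word belongs to $C$. Since $C_{n_0k}=k^{-1}C$, we get
$\langle n_0\rangle=n_0K\cup n_0'K$.

Let $k_j\in K$ converge to $k$, and let $q\in C$. The set of $\lambda$
for which $n_0\lambda q$ exists is open, contains $1$, and by (i) is
invariant under left multiplication by $K$. It contains $k_j^{-1}k$ for
large $j$, and hence contains $k$. So $n_0kq=\lim n_0k_jq\in n_0G$, that
is, $kC\subset C$. The same applies to $k^{-1}$, so $K$ is closed. Every
class is of the form $\langle n_0\rangle q$, and $q$ acts as a
diffeomorphism between open subsets of $\F$.

(iii) With $U$ as above, the map
\begin{equation}\label{triv}
(m,n')\mapsto\bigl(m,\ n'q(m)\bigr)
\end{equation}
is a diffeomorphism between open subsets of $U\times\F$. By (i) it takes
$U\times\langle n\rangle$ onto the part of $\Z$ over $U$. Differentiating
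at $m=n$ gives (\ref{TZ}) with $\K_{n'}$ in place of $\K_n$. Since $\Z$
is symmetric, the same formula holds with $\K_n$.
\end{proof}

For $\alpha\in\K_n$ the constant field $\hat\alpha$ is tangent to
$\langle n\rangle$. Hence $\K_n$ is closed under the bracket
(\ref{bracket}). It depends smoothly on $n$. Let $\T_n$ be its projection
to $V$, and let $\h_n=\K_n\cap\so(\eta)$. Then
\[
\dim\T_n+\dim\h_n=\dim K,\qquad \h_n\T_n\subset\T_n .
\]
At $n_0$ we have $\T_{n_0}=0$, and $\K_{n_0}$ is the Lie algebra $\kk$ of
$K$.

Call a frame \emph{good} if $R$ is constant on its class, and \emph{bad}
otherwise. The set of good frames is a union of classes and is
$\Lambda$-invariant. It is closed by (\ref{triv}). Our aim is to show
that there are no bad frames.

\begin{lemma}\label{LemD}
For $n\sim n'$ put $D=R_{n'}-R_n$, and let $\partial_a$ be the derivative
along the field $(B_a,B_a)$ on $\Z$. For all $a,b,c\in V$,
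\begin{equation}\label{Dfacts}
D(b,c)\in\h_n,\qquad
\bigl(-D(b,c)a,\ \partial_aD(b,c)\bigr)\in\K_n .
\end{equation}
In particular, the image of $D(b,c)$ lies in $\T_n$. Hence $n_0$ is good,
and at a bad frame $\dim\T_n\ge2$ and $\dim\h_n\ge1$.
\end{lemma}

\begin{proof}
By (\ref{TZ}) the fields $(B_b,B_b)$ and $(B_c,B_c)$ are tangent to $\Z$,
and so is their bracket. With (\ref{bracket}) this gives the first
relation. Consequently the field with components $0$ on the first factor
and $(0,D(b,c))$ on the second is tangent to $\Z$. Its bracket with
$(B_a,B_a)$ gives the second relation. A non-zero element of $\so(\eta)$
has rank at least two.
\end{proof}

\subsection{Compact symmetry group}

We shall propagate goodness along a suitable family of geodesics. One
cannot use the geodesics orthogonal to $\T_n$, since $\T_n$ may be a
degenerate subspace. An invariant complement takes their place.

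\begin{lemma}\label{LemCompact}
If $K$ is compact, all frames are good.
\end{lemma}

\begin{proof}
The bundle $\Z\to\F$ now has compact fibres. So the flow of $(B_a,B_a)$
exists on $\Z$ as long as that of $B_a$ exists on the first factor. Hence
Lemma~\ref{LemZ}(i) holds for all words, admissible or not.

The good set is closed and $\Lambda$-invariant, it contains $n_0$, and
every class meets $\N$. It is therefore enough to prove that it is open.
Let $n$ be good. The group $\{\lambda:n\lambda\sim n\}$ is compact, and
its Lie algebra is $\h_n$. Choose an auxiliary Euclidean product on $V$
invariant under this group. The Euclidean orthogonal complement $\Sl$ of
$\T_n$ is $\h_n$-invariant.

\emph{Step 1: for small $s\in\Sl$, every element of $\h_{n[s]}$
annihilates $s$.} Such an element is the value at $t=1$ of a solution of
(\ref{transport}) with $a=s$, $\delta a=0$, initial value
$(Y_0,W_0)\in\K_n$, and $Y(1)=0$. Since $\ddot Y=R(s,Y)s$,
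\[
0=Y(1)=Y_0+W_0s+O(|s|^2)\bigl(|Y_0|+|W_0s|\bigr).
\]
Using a fixed linear splitting of $\K_n\to\T_n$, write
$W_0=W_1+O(|Y_0|)$ with $W_1\in\h_n$. Then
\[
0=Y_0+W_1s+O(|s|)\bigl(|Y_0|+|W_1s|\bigr).
\]
The vectors $Y_0\in\T_n$ and $W_1s\in\Sl$ are orthogonal, so both vanish
when $s$ is small. Then $W_0=W_1$ and $\dot Y(0)=W_0s=0$. Hence
$Y\equiv0$, and $W(1)s=\dot Y(1)=0$.

\emph{Step 2: for small $s\in\Sl$ and $0\le t\le1$, the map
$R_{m[ts]}(s,\cdot)$ does not depend on $m\in\langle n\rangle$.} For
$t=0$ this holds because $n$ is good. For $t>0$, let $D$ belong to any
two frames of $\langle n[ts]\rangle$. Step 1 and (\ref{Dfacts}) give
$D(b,c)s=0$. By the pair symmetry of the curvature tensor,
\[
\eta\bigl(D(s,a)b,c\bigr)=\eta\bigl(D(b,c)s,a\bigr)=0 .
\]

\emph{Step 3: $n[s]$ is good for small $s\in\Sl$.} Consider
$\Psi(m,s)=m[s]$ for $m\in\langle n\rangle$ and small $s\in\Sl$. For
$\kappa\in\K_n$ and $\delta s\in\Sl$, the components of
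$d\Psi(\hat\kappa,\delta s)$ are found by solving (\ref{transport}). By
Step 2 they are given by a linear map $L_s(\kappa,\delta s)$ which does
not depend on $m$.

Apply (\ref{structure}) to two fields $(\hat\kappa,\delta s)$ and
$(\hat\kappa',\delta s')$. Their bracket has components
$([\kappa,\kappa']_m,0)$, which do not depend on $m$ since $n$ is good.
It follows that
\[
[L_s(\kappa,\delta s),L_s(\kappa',\delta s')]_{m[s]}
\]
does not depend on $m$. The $V$-components of the values of $L_s$ span
$V$ for small $s$, because for $s=0$ they span $\T_n+\Sl$. By
(\ref{bracket}), $R_{m[s]}$ does not depend on $m$.

Finally, $\K_n+\Sl+\so(\eta)=\pp$. So the good frames $m[s]\lambda$ fill
a neighbourhood of $n$.
\end{proof}

\subsection{Non-compact symmetry groups in four dimensions}

For a light-like vector $\nu$, let $\nn=\nu\wedge\nu^\perp$ be the
two-dimensional algebra of null rotations about $\nu$. Let
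$\mathfrak{sim}$ be the four-dimensional stabilizer of the line $\R\nu$.
Up to conjugacy, the subalgebras of $\so(1,3)$ of dimension at least
three are the following \cite{PWZ}:
\begin{itemize}
\item the stabilizers $\so(3)$, $\mathfrak e(2)$, $\so(1,2)$ of a vector;
\item the algebras $\mathfrak s_\theta$ spanned by $\nn$ and one element
of $\mathfrak{sim}$ which combines a unit boost with a rotation at rate
$\theta$;
\item $\mathfrak{sim}$ and $\so(1,3)$, both of which contain
$\mathfrak e(2)$.
\end{itemize}
The algebras $\mathfrak s_\theta$ are not unimodular: the last generator
has $\operatorname{tr}\ad\ne0$.

\begin{lemma}\label{LemFour}
In cases (b) and (c) of Theorem~\ref{ThMain}, all frames are good.
\end{lemma}

\begin{proof}
Suppose there are bad frames. Follow an admissible polygon from $n_0$ to
one of them, and let $n_*$ be the first frame on the way that lies in the
closure of the bad set. All frames up to and including $n_*$ are good.
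Along this part of the polygon, the coefficients of (\ref{transport}) are
therefore constant on classes. So the flows map constant fields tangent
to a class to constant fields, and they preserve brackets. This gives
\begin{equation}\label{limit}
\K_{n_*}\cong\kk\quad\text{as Lie algebras.}
\end{equation}
In each case we shall find a closed algebraic condition which holds at
bad frames and contradicts (\ref{limit}).

\emph{Case (b).} By Lemma~\ref{LemD}, $\dim\kk\ge3$. If $\kk=\so(3)$,
then $K$ normalizes $\so(3)$ and so preserves a time-like line. It is
then compact, and Lemma~\ref{LemCompact} applies. There remains
$\kk=\mathfrak s_\theta$. It suffices to show that the linear form
$\chi(\alpha)=\operatorname{tr}(\ad_\alpha|_{\K_n})$ on $\K_n$ vanishes
at every bad frame.

On the open set of bad frames, $\dim\T=2$ and $\h=\R\epsilon$, where the
image of $\epsilon$ is $\T$. Locally we may choose $\epsilon$, and a
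basis $\alpha_1,\alpha_2,\alpha_3$ of $\K$, to be smooth and constant on
classes. For any vector field $\xi$ that preserves the distribution $\K$,
define a function $c_\xi$ by
\[
\mathcal L_\xi(\hat\alpha_1\wedge\hat\alpha_2\wedge\hat\alpha_3)
=c_\xi\,\hat\alpha_1\wedge\hat\alpha_2\wedge\hat\alpha_3 .
\]
Then
\begin{equation}\label{cocycle}
c_{[\xi,\xi']}=\xi c_{\xi'}-\xi'c_\xi ,
\end{equation}
and $c_{\hat\alpha}=\chi(\alpha)$ if $\alpha\in\K$ is constant on
classes.

The map $\ad_\epsilon$ kills $\h$ and acts on $\K/\h=\T$ as $\epsilon$
does. Its trace is thus the trace of $\epsilon$, so
$c_{\hat\epsilon}=0$.

For admissible $a$, the function $c_{B_a}$ is the trace of the
endomorphism $\alpha_i\mapsto B_a\alpha_i+[(a,0),\alpha_i]_n$ of $\K_n$.
Here $B_a\alpha_i$ is constant on classes by Lemma~\ref{LemZ}(i).
Replacing $n$ by $n'\sim n$ therefore changes the endomorphism by
$(Y,W)\mapsto(0,-D(a,Y))$. This map has square zero, hence trace zero. So
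$c_{B_a}$ is constant on classes, and $\hat\epsilon\,c_{B_a}=0$.

Now (\ref{cocycle}) gives $c_{[B_a,\hat\epsilon]}=0$. The field
$[B_a,\hat\epsilon]$ has components $(-\epsilon a,B_a\epsilon)$, which
lie in $\K$ and are constant on classes. Together with $\epsilon$ these
elements span $\K$, because the vectors $\epsilon a$ span $\T$. Thus
$\chi=0$.

\emph{Case (c).} The two cosmological constants agree because $n_0$ is
good. Hence every $D$ is a Weyl tensor, that is, a symmetric trace-free
complex-linear endomorphism of
$\so(1,3)\cong\mathfrak{sl}(2,\mathbb C)$ \cite[Ch.~4]{ES}. By
Lemma~\ref{LemD} its image lies in $\h\cap\bigwedge^2\T$. If its complex
rank were at least two, we would have $\dim\h\ge4$ and $\dim\T=4$, which
is impossible since $\dim K\le6$. So a non-zero $D$ has rank one. Being
trace-free, it has image $\nn=\nu\wedge\nu^\perp$ for some light-like
$\nu$.

Consequently every $D(b,c)$ is nilpotent. At a non-zero $\epsilon\in\nn$,
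the tangent space to the cone of nilpotent elements is $\mathfrak{sim}$.
Hence $\partial_aD(b,c)\in\mathfrak{sim}$ whenever $D(b,c)\ne0$. At a bad
frame consider
\[
\K'=\{(Y,W)\in\K:\ Y\in\nu^\perp,\ W\in\mathfrak{sim}\}.
\]
It contains $\nn$, and by (\ref{Dfacts}) it projects onto $\nu^\perp$. So
$\dim\K'\ge5$, which forces $\kk=\so(1,3)$.

For $\epsilon\in\nn$, the map $\ad_\epsilon$ takes $\K'$ into
$\R\nu\oplus\nn$ and annihilates the latter space. Therefore
$\ad_\epsilon^2$ has rank at most one on $\K$. Normalize $\epsilon$ and
let the bad frame tend to $n_*$. By (\ref{limit}) we obtain a non-zero
element of $\mathfrak{sl}(2,\mathbb C)$ for which $\ad^2$ has real rank
at most one. But for every non-zero element, $\ad^2$ is non-zero and
complex-linear, so its real rank is at least two.
\end{proof}

\subsection{Reconstruction of the geometry}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
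All frames are good by Lemmas~\ref{LemCompact} and~\ref{LemFour}. By
(\ref{bracket}), the fields $(\hat\alpha,\hat\alpha)$, $\alpha\in\pp$,
then span an involutive distribution on $\Z_1=\Z\cap(\N\times\N')$. For
fixed $n'$, the image of $U$ under (\ref{triv}) is swept out by flows of
these fields and has the dimension of a leaf. So it is an open part of a
leaf.

Thus $\Z_1$, with the leaf topology, is a covering of $\N$, and by
symmetry also of $\N'$. Both coverings commute with $\Lambda$ and
preserve the components of tangent vectors. The quotient $\Z_1/\Lambda$
therefore covers $\X$ and $\X'$, and the two metrics induced on it agree.
Let $\hat\X$ be the component containing the image of $(n_0,n_0')$. Its
frames are pairs $n\sim n'$, and for such a pair $n\in n_0G$ exactly when
$n'\in n_0'G$. This proves equivalence. If $K$ is trivial, or both
manifolds are simply connected, both coverings have one sheet.
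\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorOne}]
In (i) and (ii), $K$ is a closed subgroup of a compact group. For (iii),
note that $n_0$ is good, so $K$ preserves the curvature tensor at $x_0$.
The isotropy group of a non-zero Weyl tensor has dimension at most two
\cite[Ch.~4]{ES}, so that (b) holds. In the case of a fluid, $K$
preserves the time-like eigenline of the Einstein tensor, so that (a)
holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorTwo}]
Lift the base frames to the universal coverings $\tilde\X$ and
$\tilde\X'$. Let $O$ be the orbit of this pair of frames under the
complete fields $(\hat\alpha,\hat\alpha)$, where $\alpha$ is an
admissible vector or an element of $\so(\eta)$. By the orbit theorem
\cite{Suss73}, $O$ is a connected immersed submanifold to which these
fields are tangent. Formula (\ref{triv}) trivializes $O$ locally over
either frame bundle. So $O\to\tilde\X$ and $O\to\tilde\X'$ are
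fibrations.

The bases are simply connected. Hence the fibres $F$ and $F'$ over the
base points are connected, and they have equal dimension. By hypothesis,
$F$ projects into the discrete set of points of $\tilde\X'$ lying over
$x_0'$. So $F\subset F'$. Being open and closed in $F'$, it equals $F'$.
This says that $\tilde\X$ and $\tilde\X'$ have the same record modulo
$\Lambda$. Now apply Corollary~\ref{CorOne} or Theorem~\ref{ThMain}(c).
\end{proof}

\section{Examples}\label{SectEx}

Since $K\subset G$, Theorem~\ref{ThMain}(b) gives the positive part of
Theorem~\ref{ThClass}. We now hide curvature behind a horizon in two
ways, one for each exceptional group. This will prove the negative part,
and also Theorem~\ref{ThEx}.

\subsection{Changing the fibre of a warped product}

Let $\Sigma_0$ be the Euclidean or the hyperbolic plane, and let $\Gamma$
be its group of orientation-preserving isometries. Suppose $\Gamma$ acts
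isometrically on a space-time $\X'$ and fixes $x_0$. Suppose also that an
open set $\W\not\ni x_0$ is a warped product $\B\times_f\Sigma_0$, on
which $\Gamma$ acts through the fibre.

Let $\Sigma$ be the plane with the metric
\[
h=dr^2+\varphi(r)^2d\vartheta^2,\qquad\varphi'>0,
\]
where $\varphi$ agrees with $r$, respectively $\sinh r$, outside
$\frac12<r<1$ but not everywhere. Assume that the \emph{tube}
$\B\times\{r\le1\}$ is closed in $\X'$. Replacing $\Sigma_0$ by $\Sigma$
in $\W$ then gives a smooth space-time $\X$. Its scalar curvature differs
from that of $\X'$ by $2f^{-2}$ times the difference of the Gaussian
curvatures.

Call frames $n$ of $\X$ and $n'$ of $\X'$ \emph{matched} if one of the
following holds.
\begin{itemize}
\item Both lie outside $\W$, and $n'=\gamma n$ for some
$\gamma\in\Gamma$.
\item Both lie in $\W$ over the same point of $\B$. The isometry of
tangent spaces taking $n$ to $n'$ is the identity on $T\B$ and preserves
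the orientation of the fibre.
\end{itemize}
Whenever $n$ lies outside the tube, being matched means $n'=\gamma n$.

Trace one flat model from two matched frames. They stay matched for a
short time. Outside the tube this holds with constant $\gamma$. In $\W$,
along a curve with fibre projection $y$, a vector $U+f^{-1}E$ with
$U\in T\B$ and $E\in T\Sigma$ is parallel exactly when
\cite[Ch.~7]{ONeill}
\begin{equation}\label{warp}
\nabla U=h(\dot y,E)\operatorname{grad}f,\qquad \nabla E=-(Uf)\,\dot y .
\end{equation}
In an $h$-parallel basis along $y$, these equations involve $h$ only
through the flat model of $y$. So the two curves have the same projection
to $\B$, their fibre projections have the same flat model, and the
matching isometry of the fibres is parallel.

We need one more property.
\begin{itemize}
\item[(E)] Let the two curves exist and be matched on $[0,T)$. If the
curve in $\X'$ extends to time $T$ with endpoint on $\partial\W$, then
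the curve in $\X$ avoids the tube at times near $T$.
\end{itemize}

\begin{lemma}\label{LemMatch}
If (E) holds for a class of flat models, then each of them can be traced
from $n$ exactly when it can be traced from a matched $n'$, and the final
frames are matched.
\end{lemma}

\begin{proof}
Let both curves exist and be matched on $[0,T)$, and let one of them
extend to $T$. If its endpoint is in $\W$, the fibre projections have
equal finite length near $T$. Both fibres are complete, so the other
curve extends too, and the limiting frames are matched.

If the endpoint is outside $\W$, then the curve in $\X$ avoids the tube
near $T$. When that curve is the one that extends, this is because the
tube is closed. Otherwise it follows from (E), or is obvious if the
endpoint is not on $\partial\W$. Hence $n'=\gamma n$ near $T$ with a
fixed $\gamma$, and both curves extend with matched frames.
\end{proof}

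Use the same frame $n_0$ in both space-times. A frame at $x_0$ is matched
only with its images under $\Gamma$. So for such a class of flat models,
\emph{$\X$ and $\X'$ have the same record modulo any $G$ that contains
the isotropy representation of $\Gamma$ in the frame $n_0$.}

\subsection{Complete space-times with the same closed paths}

Write de Sitter space as $dS_k=\{-2uv+|y|^2=1\}$, where
$y\in\R^{k-1}$. In the region $u\ne0$ put $y=uw$. The metric becomes
$-du^2/u^2+u^2|dw|^2$. A Euclidean motion $w\mapsto Aw+b$ extends to the
isometry
\[
(u,v,y)\mapsto\bigl(u,\ v+b\cdot Ay+\tfrac12u|b|^2,\ Ay+ub\bigr).
\]

Take the slab $|t|\le1$, $\zeta\in\R$, $z\in\R^2$ with the metric
\[
-dt^2+P(t)^2d\zeta^2+Q(t)^2|dz|^2 .
\]
Here $P,Q$ are smooth and positive, $P=Q=e^t$ for $t\le-\frac13$, and
$P=1$, $Q=e^{-t}$ for $t\ge\frac13$. Form $\X'$ by attaching two pieces:
\begin{itemize}
\item at $t=-1$, the part $u\le1/e$ of $dS_4$, by $u=e^t$ and
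$w=(z,\zeta)$;
\item at $t=1$, the part $u\ge-1/e$ of $\R_\zeta\times dS_3$, by
$u=-e^{-t}$ and $w=z$.
\end{itemize}
The pieces are homotopy equivalent to $S^3$ and $S^2$, because they meet
each line of the global de Sitter time in a non-empty interval. So $\X'$
is simply connected. Its scalar curvature is bounded.

The space-time $\X'$ is geodesically complete. Translations of $z$ and
$\zeta$ extend to Killing fields, so their momenta are conserved. Hence
the coordinate velocity of a given geodesic is bounded in the slab. In
finite affine time the geodesic can cross the layers
$\frac12\le|t|\le1$ only finitely often. It therefore either ends up in
the slab, where it stays in a compact subset of the tangent bundle, or
ends up beyond $|t|=\frac12$, where it is a geodesic of the complete
space $dS_4$ or $\R\times dS_3$. In each case it extends.

The motions of the $z$-plane act on all of $\X'$. They fix the point
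$x_0=\{u=v=0,\ y=(0,0,1)\}$ of $dS_4$, and act on its tangent space as
the stabilizer $E(2)$ of $\partial_v$. Let $\W$ be the part $u>0$ of
$\R\times dS_3$, with $\Sigma_0$ the $z$-plane and $f=u$. In the tube
$|y|\le u$, whereas $|y|=1$ on $\partial\W$. So the tube is closed. The
scalar curvature of the resulting $\X$ is unbounded as $u\to0$, so $\X$
and $\X'$ are not isometric.

It remains to verify (E) for every piecewise $C^1$ flat model. Such a
curve may cross $\partial\W$ infinitely often. Near time $T$, write the
coordinate $y$ of the curve in $\X'$ as $|y|\,\omega$, where
$\omega=(\cos\theta,\sin\theta)$. Since $|y|\to1$, the angle $\theta$ has
finite variation. In $\W$ the fibre point is $z=\rho\,\omega$ with
$\rho=|y|/u$. Put $\rho=\infty$ outside $\W$. Then $\rho\to\infty$ as the
time tends to $T$.

On $\Sigma$ the vector field $\varphi\,\partial_r$ has covariant
derivative $\varphi'$ times the identity. Let $\Xi\in\R^2$ be its value
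on the curve in $\X$, carried over by the matching isometry. Then
$|\Xi|=\varphi(r)$, and
\[
\dot\Xi=F\dot z,\qquad F=F(|\Xi|),\qquad F(\varphi(r))=\varphi'(r).
\]
The function $F$ is smooth and positive, and equals $1$ for
$|\Xi|\le\frac12$ and for $|\Xi|\ge1$.

Put $\beta=\Xi-z$. Outside the tube, $-\beta$ is the translation part of
the matching motion $\gamma$. This defines $\beta$ also outside $\W$, and
$\beta$ is locally constant whenever the curve in $\X$ is outside the
tube. Let $k=\beta\cdot\omega$ and $\ell=\beta\cdot\omega^\perp$, so that
$|\Xi|^2=(\rho+k)^2+\ell^2$. From $\dot\beta=(F-1)\dot z$ we get
\[
\dot k=(F-1)\dot\rho+\ell\,\dot\theta,\qquad
\dot\ell=\bigl((F-1)\rho-k\bigr)\dot\theta ,
\]
where the terms with $F-1$ are absent outside the tube.

The term with $\dot\rho$ can be removed by a bounded correction. Put
\[
\psi(x,\ell)=\int_0^x\Bigl(\frac1{F(\sqrt{s^2+\ell^2})}-1\Bigr)ds,
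\qquad \sigma=k+\psi(\rho+k,\ell).
\]
The functions $\psi$ and $\psi_\ell$ are bounded, and $\psi$ does not
depend on $x$ for $x\ge1$. Hence $\sigma$ is locally Lipschitz before
time $T$, including at crossings of $\partial\W$. Direct differentiation
gives
\[
\dot\sigma=\ell\,\dot\theta/F+\psi_\ell\,\dot\ell .
\]
Wherever $F\ne1$ we have $|\rho+k|\le1$, so $\rho\le1+|k|$. Also
$k-\sigma$ is bounded. It follows that
\[
|\dot\sigma|+|\dot\ell|\le
\mathrm{const}\cdot\bigl(1+|\sigma|+|\ell|\bigr)\,|\dot\theta| .
\]
By Gronwall's inequality, $\sigma$ and $\ell$ are bounded, and therefore
so is $\beta$. Then $|\Xi|\ge\rho-|\beta|>1$ near time $T$, which is (E).

Every frame of $\X$ is matched with a frame of $\X'$. So
Lemma~\ref{LemMatch} shows that $\X$ is geodesically complete as well.
This proves Theorem~\ref{ThEx}, and the part of Theorem~\ref{ThClass}
which concerns $E(2)$.

\subsection{The stabilizer of a space-like vector}

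Fix $o\in dS_3$. Let $\X'=\R_\zeta\times(dS_3\setminus\{-o\})$ and
$x_0=(0,o)$. The connected stabilizer $\Gamma=SO_0(1,2)$ of $o$ acts on
the tangent space at $x_0$ as the stabilizer of $\partial_\zeta$. Let
$\W$ be the product of $\R_\zeta$ with the chronological future of $-o$.
The latter consists of the points
\[
-o\cosh\tau+w\sinh\tau,\qquad \tau>0,\quad w\in H^2 .
\]
So $\W$ is a warped product with $\Sigma_0=H^2$ and $f=\sinh\tau$. The
tube is closed because $-o$ has been removed.

We verify (E) for straight segments, so that both curves are geodesics.
The geodesic in $\X'$ is analytic. Near time $T$ it therefore either
misses $\W$, and there is nothing to prove, or lies in $\W$. In the
second case it tends to a point of the light cone of $-o$ other than the
vertex. Then $\tau\to0$, while $w\sinh\tau$ has a non-zero limit. So the
fibre projection $w$ has infinite length.

By (\ref{warp}), the fibre projection $y$ of the geodesic in $\X$ has
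$f^2\dot y$ parallel. It thus runs monotonically along a geodesic of
$\Sigma$, and it has infinite length too. Along this geodesic, the second
derivative of $\int_0^r\varphi$ with respect to arc length is $\varphi'$,
which is bounded below by a positive constant. Hence $r\to\infty$, and
(E) holds.

By Lemma~\ref{LemMatch}, the two space-times have the same record of all
polygons modulo $SO_0(1,2)$. The scalar curvature is constant on $\X'$
and non-constant on $\X$, so they are not equivalent. This completes the
proof of Theorem~\ref{ThClass}.

\subsection{The role of torsion}

The construction of \cite{Mensky} allows connections with torsion, but
Theorem~\ref{ThMain} does not extend to them. On $\R^3$, take a small,
compactly supported $\so(3)$-connection $A$ with non-zero curvature, and
declare the coframe $dx+Ax$ orthonormal. The resulting metric is
complete. Along a curve starting at the origin, let $\dot g=-Ag$ with
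$g(0)=1$. The flat model of the curve is then $g^{-1}x$. It is closed
exactly when the curve is. After adding a time axis, we obtain a curved
geometry with the same record modulo $O(3)$ as Minkowski space.

\section{Conclusion}

The Holonomy Subgroup contains much more than is needed to recover the
geometry. In every space-time it is enough to know the closed light-like
polygons at one event and the boosts acquired along them. In four
dimensions the boosts are also unnecessary, unless the whole record is
invariant under $E(2)$ or $SO_0(1,2)$. Among vacuum solutions there is no
exception at all. What may be lost is only a choice of covering, and even
this is recovered when the record has no symmetry.

The two exceptions are real, and the first persists for complete
space-times and arbitrary piecewise $C^1$ curves. The second has been
established here for polygons only. We have not decided whether general
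curves remove it, nor classified the exceptional groups in higher
dimensions. Finally, all these results concern exact and complete
records. They do not estimate the error of a reconstruction from finitely
many observations.

\begin{thebibliography}{99}

\bibitem{Mensky} M. B. Mensky, Gravitational effects in terms of paths in
Minkowski space, Grav. Cosmol. \textbf{8}, Suppl. 2, 102--108 (2002).

\bibitem{Barrett} J. W. Barrett, Holonomy and path structures in general
relativity and Yang--Mills theory, Int. J. Theor. Phys. \textbf{30},
1171--1215 (1991).

\bibitem{Ambrose} W. Ambrose, Parallel translation of Riemannian
curvature, Ann. of Math. \textbf{64}, 337--363 (1956).

\bibitem{Hicks} N. Hicks, A theorem on affine connexions, Illinois J.
Math. \textbf{3}, 242--254 (1959).

\bibitem{CK} Y. Chitour and P. Kokkonen, Rolling manifolds: intrinsic
formulation and controllability, arXiv:1011.2925.

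\bibitem{Kokkonen} P. Kokkonen, A characterization of isometries between
Riemannian manifolds by using development along geodesic triangles, Arch.
Math. (Brno) \textbf{48}, 207--231 (2012).

\bibitem{LP} A. Lytchak and A. Petrunin, A solution to Ambrose's problem,
arXiv:2612.35260.

\bibitem{Suss77} H. J. Sussmann, Existence and uniqueness of minimal
realizations of nonlinear systems, Math. Systems Theory \textbf{10},
263--284 (1977).

\bibitem{Palais} R. S. Palais, On the existence of slices for actions of
non-compact Lie groups, Ann. of Math. \textbf{73}, 295--323 (1961).

\bibitem{CGK} Y. Chitour, M. Godoy Molina and P. Kokkonen, Extension of
de Rham decomposition theorem via non-Euclidean development,
arXiv:1203.0637.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of
Differential Geometry}, Vol. I, Interscience, New York (1963).

\bibitem{PWZ} J. Patera, P. Winternitz and H. Zassenhaus, Continuous
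subgroups of the fundamental groups of physics. I, J. Math. Phys.
\textbf{16}, 1597--1614 (1975).

\bibitem{ES} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and
E. Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed.,
Cambridge University Press (2003).

\bibitem{Suss73} H. J. Sussmann, Orbits of families of vector fields and
integrability of distributions, Trans. Amer. Math. Soc. \textbf{180},
171--188 (1973).

\bibitem{ONeill} B. O'Neill, \emph{Semi-Riemannian Geometry}, Academic
Press, New York (1983).

\end{thebibliography}

\end{document}
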